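\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
 \newtheorem{example}{Example}[section]
 \newtheorem{defn}[example]{Definition}
 \newtheorem{notation}[example]{Notation}
\theoremstyle{plain}
 \newtheorem{prop}[example]{Proposition}
 \newtheorem{lem}[example]{Lemma}
 \newtheorem{thm}{Theorem}

\newcommand{\DR}{\mathrm{DR}}
\newcommand{\dx}{\partial_x}

\title{A direct proof of Blot's theorem on the quantum Witten-Kontsevich
series and one-part double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blot proved that the $\epsilon=0$ part of the quantum Witten-Kontsevich
series encodes the one-part double Hurwitz numbers. Blot and Buryak later
found a shorter proof, which goes through the relative Gromov-Witten theory
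of $\mathbb{P}^1$ and the infinite wedge space.

We give a direct and elementary proof. At $\epsilon=0$, the Hamiltonian
densities of the quantum KdV hierarchy are generated by one exponential, and
the quantum flows act on it by shifting its parameter. This gives a closed
formula for all the iterated commutators that define the series. The theorem
is the value of this formula at $u(x)=x$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

By the Witten-Kontsevich theorem \cite{Wit91,Kon92}, the intersection numbers
of $\psi$-classes on the moduli spaces of stable curves are the Taylor
coefficients of the logarithm of a KdV tau function. Buryak and Rossi
\cite{BR16} quantized the KdV hierarchy, and Buryak, Dubrovin, Gu\'er\'e and
Rossi \cite{BDGR20} attached tau functions to the quantum hierarchy. This
leads to a deformation $F^{(q)}$ of the Witten-Kontsevich series, with a genus
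parameter $\epsilon$ and a quantum parameter $\hbar$. Its coefficients are
defined by iterated commutators. The main theorem of Blot \cite{Blo22}
expresses them, at $\epsilon=0$, in terms of the one-part double Hurwitz
numbers studied by Goulden, Jackson and Vakil \cite{GJV05}.

We know of three proofs of this theorem. The original one establishes a
quantum string equation, expands an $n$-fold star product, and sums the result
with the help of Eulerian numbers and of a hyperbolic identity proved by two
nested inductions. The shortest one is due to Blot and Buryak \cite{BB24}.
They use the degeneration formula to identify the commutators with relative
Gromov-Witten invariants of $\mathbb{P}^1$, which they compute in the infinite
wedge space by the operator formula of Okounkov and Pandharipande \cite{OP06}.
The string equation and a polynomiality lemma are taken from \cite{Blo22}.
Finally, Blot, Lewa\'nski and Shadrin \cite{BLS24} recover the theorem from a
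general representation of quantum correlators by $\Omega$-classes and an
ELSV-type formula.

In this paper we compute one commutator and observe that the answer can be
iterated. We need no degeneration formula, no infinite wedge space, no
polynomiality lemma and no string equation. Apart from the definitions, we
quote two formulas, which are also the starting point of \cite{Blo22}. The
first gives the integrals that define the Hamiltonians
(Proposition~\ref{prop:BSSZ}), and the second gives the Hurwitz numbers
(Proposition~\ref{prop:GJV}). Neither involves the star product. All other
steps are proved below.

The tools are not new. The exponential generating series of the Hamiltonians
goes back to Eliashberg \cite{Eli07}, see also \cite{Ros08,Dub16} and
\cite[Proposition~4.1]{BR16}. Under the boson-fermion correspondence, its
Fourier modes become, up to normalization, the operators $\mathcal{E}_a(z)$ of
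\cite{OP06}. Our Proposition~\ref{prop:flow} is then the case $b=0$ of their
relation
$[\mathcal{E}_a(z),\mathcal{E}_b(w)]=2\,\mathrm{sh}(\frac{aw-bz}{2})\,
\mathcal{E}_{a+b}(z+w)$, which is also used in \cite{BB24} on the
Gromov-Witten side. We prove it by the usual calculation with vertex operators
(see \cite{KR87}), and the identity~\eqref{eq:kernel} met along the way
appears in \cite[Section~3]{Blo22}. Our contribution is to apply this relation
directly to the definition of $F^{(q)}$, as an identity between differential
polynomials. In this form it gives the two-point functions with their
integration constants, and then all the correlators at once.

\subsection{The quantum Witten-Kontsevich series}

We recall the definitions of \cite{Blo22}. The parameter $\epsilon$ is a
scalar for every operation involved, so we set $\epsilon=0$ from the start.

\subsubsection{Differential polynomials and the star product}

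The algebra of differential polynomials is
$\mathcal{A}=\mathbb{C}[u_0,u_1,\dots][[\hbar]]$, with the derivation
$\dx=\sum_{s\geq0}u_{s+1}\frac{\partial}{\partial u_s}$. The substitution
\[
u_s=\sum_{a\in\mathbb{Z}}(ia)^s p_a e^{iax}
\]
identifies a differential polynomial $\phi$ with a formal Fourier series whose
modes lie in $\mathbb{C}[p_{>0}][[p_{\leq0},\hbar]]$. We write
$\overline{\phi}$ for its zero mode. Note that
$\frac{\partial}{\partial p_0}=\frac{\partial}{\partial u_0}$ on $\mathcal{A}$,
and that this operator commutes with $\dx$.

The star product is the normally ordered product for the relations
$[p_a,p_b]=i\hbar a\,\delta_{a+b,0}$, that is
\begin{equation}\label{eq:star}
f\star g=f\exp\Bigg(\sum_{k>0}i\hbar k\,
\overleftarrow{\frac{\partial}{\partial p_k}}\,
\overrightarrow{\frac{\partial}{\partial p_{-k}}}\Bigg)g .
\end{equation}
We put $[f,g]=f\star g-g\star f$. Both operations are applied to Fourier
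series mode by mode.

\subsubsection{The quantum Hamiltonians}

Let $\DR_g(a_1,\dots,a_n)$ be the double ramification cycle in
$\overline{\mathcal{M}}_{g,n}$. For $d\geq0$, the quantum Hamiltonian density
$H_{d-1}\in\mathcal{A}$ is
\begin{equation}\label{eq:H}
H_{d-1}=\sum_{\substack{g,m\geq0\\2g+m>0}}\frac{(i\hbar)^g}{m!}
\sum_{a_1,\dots,a_m\in\mathbb{Z}}
\Bigg(\int_{\DR_g(0,a_1,\dots,a_m,-A)}\psi_1^{d}\Bigg)
p_{a_1}\cdots p_{a_m}e^{iAx},
\end{equation}
where $A=a_1+\dots+a_m$. The $d$-th flow of the quantum KdV hierarchy is
generated by
\[
L_d\,\phi=\frac{1}{\hbar}\big[\phi,\overline{H}_d\big],\qquad d\geq0.
\]
The operator $L_d$ kills constants. It commutes with $\dx$, because it acts on
each mode separately.

\begin{notation}
We write $[v^k]$ for the coefficient of $v^k$, and
\[
\varsigma(v)=e^{v/2}-e^{-v/2},\qquad S(v)=\frac{\varsigma(v)}{v}.
\]
The series $\varsigma$ is odd, the series $S$ is even, and $S(0)=1$.
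\end{notation}

\begin{prop}[{Buryak-Shadrin-Spitz-Zvonkine \cite[Theorem~1]{BSSZ15}}]
\label{prop:BSSZ}
The integral in Eq.~\eqref{eq:H} is zero unless $d+1=2g+m$, in which case it
equals
\[
[v^{2g}]\,\frac{S(a_1v)\cdots S(a_mv)\,S(Av)}{S(v)} .
\]
\end{prop}

\subsubsection{The quantum correlators}

\begin{defn}\label{def:Omega}
The \emph{two-point functions} $\Omega_{d_1,d_2}\in\mathcal{A}$, with
$d_1,d_2\geq0$, are determined by the following conditions:
\begin{itemize}
\item[(a)] $\dx\Omega_{d_1,d_2}=L_{d_2}H_{d_1-1}$,
\item[(b)] $\Omega_{0,d}=\Omega_{d,0}=H_{d-1}$ at $p_*=0$,
\item[(c)] $\frac{\partial}{\partial p_0}\Omega_{d_1,d_2}
=\Omega_{d_1-1,d_2}+\Omega_{d_1,d_2-1}$ at $p_*=0$, for $d_1,d_2\geq1$.
\end{itemize}
\end{defn}

These conditions have at most one solution. Indeed, two solutions differ by
constants $c_{d_1,d_2}$ by (a). Then (b) gives $c_{0,d}=0$, and (c) gives
$c_{d_1,d_2}=-c_{d_1-1,d_2+1}$ for $d_1\geq1$.

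The second derivatives $\partial^2F^{(q)}/\partial t_{d_1}\partial t_{d_2}$
are by definition the series
$\exp(\sum_k t_kL_k)\,\Omega_{d_1,d_2}$, evaluated at $u(x)=x$ and then at
$x=0$, that is at $u_s=\delta_{s,1}$. The $L_k$ commute with each other
\cite{BR16}, so the Taylor coefficients of $F^{(q)}|_{\epsilon=0}$ are the
following numbers.

\begin{defn}\label{def:corr}
For $n\geq2$, the \emph{quantum correlators} are given by
\[
\sum_{g\geq0}\langle\tau_{d_1}\dots\tau_{d_n}\rangle_{0,g}\,(-i\hbar)^g
=L_{d_n}\cdots L_{d_3}\,\Omega_{d_1,d_2}\Big|_{u_s=\delta_{s,1}} .
\]
For $n=1$, one sets
$\langle\tau_d\rangle_{0,g}=\langle\tau_0\tau_{d+1}\rangle_{0,g}$. For $n=0$,
the correlator is $\frac{1}{2g-2}\langle\tau_1\rangle_{0,g}$ if $g\geq2$, and
zero if $g\leq1$.
\end{defn}

\subsection{One-part double Hurwitz numbers}

Let $\mu=(\mu_1,\dots,\mu_n)$ be a list of $n\geq1$ positive integers with sum
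$|\mu|$, and let $r=2g-1+n$. Consider the connected genus $g$ covers of
$\mathbb{P}^1$ that are totally ramified over $0$, have $n$ labelled points of
multiplicities $\mu_1,\dots,\mu_n$ over $\infty$, and are simply branched over
$r$ other fixed points. The \emph{one-part double Hurwitz number}
$H^g_{(|\mu|),\mu}$ counts these covers, each with weight $1/|\mathrm{Aut}|$.

\begin{prop}[{Goulden-Jackson-Vakil \cite[Theorem~3.1]{GJV05}}]
\label{prop:GJV}
We have
\[
\frac{H^g_{(|\mu|),\mu}}{r!\,|\mu|}
=|\mu|^{2g-3+n}\,[v^{2g}]\,\frac{S(\mu_1v)\cdots S(\mu_nv)}{S(v)} .
\]
\end{prop}

\begin{defn}\label{def:Hurwitz}
If $n\geq1$ and $2g-2+n>0$, this expression is a polynomial in $\mu$, and the
\emph{Hurwitz correlators} are its signed coefficients
\[
\langle\langle\tau_{d_1}\dots\tau_{d_n}\rangle\rangle_g
=(-1)^{\frac{4g-3+n-\sum d_j}{2}}\,
[\mu_1^{d_1}\cdots\mu_n^{d_n}]\,\frac{H^g_{(|\mu|),\mu}}{r!\,|\mu|} .
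\]
The coefficient vanishes whenever the exponent of $-1$ is not an integer. In
the remaining cases, $n=0$ and $(g,n)=(0,1),(0,2)$, there is no polynomial and
the Hurwitz correlators are zero by convention.
\end{defn}

\subsection{Statement of the results}

Our goal is the main theorem of \cite{Blo22}.

\begin{thm}[Blot]\label{thm:main}
For all $g,n\geq0$ and all $d_1,\dots,d_n\geq0$, we have
\[
\langle\tau_{d_1}\dots\tau_{d_n}\rangle_{0,g}
=\langle\langle\tau_{d_1}\dots\tau_{d_n}\rangle\rangle_g .
\]
\end{thm}

We deduce it from a formula that holds before any evaluation.

\begin{notation}
Let $\eta$ be a formal square root of $-i\hbar$, so that $\hbar=i\eta^2$ and
$i\hbar=(i\eta)^2$. We define two elements of $\mathcal{A}[[z]]$ by
\[
V(z)=\exp\big(zS(\eta z\dx)u_0\big),\qquad
E(z)=\frac{1}{z}\left(\frac{V(z)}{S(i\eta z)}-1\right).
\]
\end{notation}

\begin{thm}\label{thm:closed}
For $n\geq2$, we have
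\[
\sum_{d_1,\dots,d_n\geq0}z_1^{d_1}\cdots z_n^{d_n}\,
L_{d_n}\cdots L_{d_3}\,\Omega_{d_1,d_2}
=\dx^{\,n-2}\,S(\eta z_1\dx)\cdots S(\eta z_n\dx)\,E(z_1+\dots+z_n).
\]
\end{thm}

At $u(x)=x$, the series $V(z)$ becomes $e^{zx}$, so that $\dx$ acts as
multiplication by $z_1+\dots+z_n$. The formula of Goulden, Jackson and Vakil
can then be read off from the right-hand side.

\subsection{Plan of the paper}

In Section~\ref{sec:flows}, we compute the action of the quantum flows on
$E(z)$. In Section~\ref{sec:proof}, we deduce Theorem~\ref{thm:closed} and
then Theorem~\ref{thm:main}.

\section{The action of the quantum flows}\label{sec:flows}

\paragraph{Convention.}
In this section we put $\alpha=i\eta z$ and $\beta=i\eta w$. When the space
variable matters, we write $V(z,x)$ for $V(z)$. Since $\dx$ multiplies
$e^{iax}$ by $ia$, we have
\begin{equation}\label{eq:V}
V(z,x)=\exp\Big(\sum_{a\in\mathbb{Z}}zS(a\alpha)\,p_ae^{iax}\Big).
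\end{equation}

\subsection{Two properties of the exponential}

\begin{lem}\label{lem:H}
We have
\[
\sum_{d\geq0}z^dH_{d-1}=S(\eta z\dx)E(z)
\qquad\text{and}\qquad
\overline{E}(w)=p_0+w\sum_{d\geq0}w^d\,\overline{H}_d .
\]
\end{lem}

\begin{proof}
Insert Proposition~\ref{prop:BSSZ} in Eq.~\eqref{eq:H}. When $d+1=2g+m$, we
have $z^{d+1}(i\hbar)^g=z^m\alpha^{2g}$. Summing over $g$ therefore amounts to
setting $v=\alpha$, and
\[
1+\sum_{d\geq0}z^{d+1}H_{d-1}
=\sum_{m\geq0}\frac{1}{m!}\sum_{a_1,\dots,a_m\in\mathbb{Z}}
\frac{S(A\alpha)}{S(\alpha)}\prod_{j=1}^m zS(a_j\alpha)\,p_{a_j}e^{ia_jx}
=S(\eta z\dx)\frac{V(z)}{S(\alpha)} .
\]
This is the first formula. Taking zero modes gives the second, since
$H_{-1}=E(0)=u_0$.
\end{proof}

\begin{lem}\label{lem:glue}
We have
$V(z)\cdot\varsigma\big(\eta(z+w)\dx\big)V(w)=\varsigma(\eta w\dx)\,V(z+w)$.
\end{lem}

\begin{proof}
Write $u(x+\eta\xi)$ for the Taylor series $e^{\eta\xi\dx}u_0$. Then
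$zS(\eta z\dx)u_0=\int_{-z/2}^{z/2}u(x+\eta\xi)\,d\xi$. The exponential of a
derivation is a ring homomorphism, hence
\[
e^{\eta c\dx}V(z)=\exp\int_{c-z/2}^{c+z/2}u(x+\eta\xi)\,d\xi .
\]
The interval of length $z$ centered at $0$ and the interval of length $w$
centered at $\pm\frac{z+w}{2}$ are adjacent. Together they form the interval
of length $z+w$ centered at $\pm\frac{w}{2}$. By additivity of the formal
integral,
\[
V(z)\cdot e^{\pm\eta(z+w)\dx/2}\,V(w)=e^{\pm\eta w\dx/2}\,V(z+w).
\]
The lemma is the difference of these two equalities.
\end{proof}

\subsection{The commutator}

\begin{prop}\label{prop:flow}
We have
\[
\sum_{d\geq0}w^d\,L_dE(z)=\dx\,S(\eta w\dx)\,E(z+w).
\]
\end{prop}

\begin{proof}
We multiply two exponentials, take a zero mode, and normalize.

\medskip\noindent\textbf{Step 1.}
By Eq.~\eqref{eq:V}, the derivative $\frac{\partial}{\partial p_a}$ multiplies
$V(z,x)$ by $zS(a\alpha)e^{iax}$. Put $q=e^{i(x-y)}$. Since
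$i\hbar zw=\alpha\beta$, Eq.~\eqref{eq:star} gives
\[
V(z,x)\star V(w,y)=V(z,x)V(w,y)\,K(q),\qquad
K(q)=\exp\sum_{k>0}\frac{\varsigma(k\alpha)\varsigma(k\beta)}{k}\,q^k .
\]
The product in the opposite order is $V(z,x)V(w,y)K(q^{-1})$. There is no
convergence issue: the coefficient in $V(z,x)V(w,y)$ of a monomial in $z$, $w$
and the $p_a$ is a trigonometric polynomial in $x$ and $y$, so it can be
multiplied by any series in $q^{\pm1}$.

Let $\rho=e^{(\alpha+\beta)/2}$ and $\sigma=e^{(\alpha-\beta)/2}$, so that
$\varsigma(k\alpha)\varsigma(k\beta)=\rho^k+\rho^{-k}-\sigma^k-\sigma^{-k}$.
The exponent of $K$ is a sum of four logarithms, and we get
\begin{equation}\label{eq:kernel}
\begin{aligned}
K(q)=\frac{(1-\sigma q)(1-\sigma^{-1}q)}{(1-\rho q)(1-\rho^{-1}q)}
&=1+\frac{\varsigma(\alpha)\varsigma(\beta)\,q}{(1-\rho q)(1-\rho^{-1}q)}\\
&=1+C\sum_{k>0}\varsigma\big(k(\alpha+\beta)\big)q^k ,
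\end{aligned}
\end{equation}
where $C=\varsigma(\alpha)\varsigma(\beta)/\varsigma(\alpha+\beta)$. The last
equality is the expansion in partial fractions, with
$\rho^k-\rho^{-k}=\varsigma(k(\alpha+\beta))$. As $\varsigma$ is odd, it
follows that
\begin{equation}\label{eq:comm}
\big[V(z,x),V(w,y)\big]
=C\,V(z,x)\sum_{k\in\mathbb{Z}}\varsigma\big(k(\alpha+\beta)\big)\,q^k\,V(w,y).
\end{equation}

\medskip\noindent\textbf{Step 2.}
The zero mode in $y$ of $q^kV(w,y)$ is the term of frequency $k$ of $V(w,x)$.
On this term, $\eta(z+w)\dx$ acts as multiplication by $k(\alpha+\beta)$. The
zero mode in $y$ of Eq.~\eqref{eq:comm} is therefore
\[
\big[V(z),\overline{V}(w)\big]
=C\,V(z)\cdot\varsigma\big(\eta(z+w)\dx\big)V(w)
=C\,\varsigma(\eta w\dx)\,V(z+w),
\]
where the second equality is Lemma~\ref{lem:glue}.

\medskip\noindent\textbf{Step 3.}
Substitute $V(z)=S(\alpha)(1+zE(z))$, and similarly for $V(w)$ and $V(z+w)$.
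The constant terms contribute to neither side. Since
$C\,(z+w)S(\alpha+\beta)=i\eta\,zw\,S(\alpha)S(\beta)$, we obtain
\[
\big[E(z),\overline{E}(w)\big]=i\eta\,\varsigma(\eta w\dx)\,E(z+w)
=\hbar w\,\dx S(\eta w\dx)\,E(z+w).
\]
The element $p_0$ is central, so the left-hand side is
$\hbar w\sum_{d\geq0}w^dL_dE(z)$ by Lemma~\ref{lem:H}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The iterated commutators}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
For $n=2$, we check that the coefficients of
\[
W(z_1,z_2)=S(\eta z_1\dx)\,S(\eta z_2\dx)\,E(z_1+z_2)
\]
satisfy the three conditions of Definition~\ref{def:Omega}.
\begin{itemize}
\item[(a)] Apply $S(\eta z_1\dx)$ to Proposition~\ref{prop:flow}, with
$(z,w)=(z_1,z_2)$. By Lemma~\ref{lem:H}, we get
$\sum z_1^{d_1}z_2^{d_2}L_{d_2}H_{d_1-1}=\dx W$.
\item[(b)] By Lemma~\ref{lem:H}, we have $W(0,z)=W(z,0)=\sum z^dH_{d-1}$.
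\item[(c)] From $\frac{\partial}{\partial u_0}V(z)=zV(z)$ we get
$\frac{\partial}{\partial u_0}E(z)=1+zE(z)$, and hence
$\frac{\partial}{\partial p_0}W=1+(z_1+z_2)W$.
\end{itemize}
Thus $W=\sum z_1^{d_1}z_2^{d_2}\,\Omega_{d_1,d_2}$.

To pass from $n$ to $n+1$, apply $\sum_d z_{n+1}^dL_d$ to both sides of the
formula. This operator commutes with $\dx$. By Proposition~\ref{prop:flow}, it
replaces $E(z_1+\dots+z_n)$ by $\dx S(\eta z_{n+1}\dx)E(z_1+\dots+z_{n+1})$.
\end{proof}

\subsection{\texorpdfstring{The evaluation at $u(x)=x$}{The evaluation at u(x)=x}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq1$, put $Z=z_1+\dots+z_n$ and
\[
G_n=\sum_{g\geq0}\,\sum_{d_1,\dots,d_n\geq0}
\langle\tau_{d_1}\dots\tau_{d_n}\rangle_{0,g}\,
\eta^{2g}z_1^{d_1}\cdots z_n^{d_n}.
\]

\medskip\noindent\textbf{Step 1.}
We show that
\begin{equation}\label{eq:G}
G_n=Z^{n-3}\left(\frac{S(\eta z_1Z)\cdots S(\eta z_nZ)}{S(i\eta Z)}
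-\delta_{n,1}-\delta_{n,2}\right).
\end{equation}
The substitution $u_0=x$, $u_1=1$, $u_2=u_3=\dots=0$ is a ring homomorphism
that turns $\dx$ into $\frac{d}{dx}$. Since $S(\eta Z\frac{d}{dx})\,x=x$, it
sends $V(Z)$ to $e^{Zx}$, and
\[
E(Z)\longmapsto\frac{1}{Z}\left(\frac{e^{Zx}}{S(i\eta Z)}-1\right).
\]
For $n\geq2$, make this substitution in Theorem~\ref{thm:closed} and set
$x=0$. The derivative acts as $Z$ on the exponential and kills the constant,
which gives Eq.~\eqref{eq:G}.

For $n=1$, note that
$G_2(0,z)=z^{-1}\big(S(\eta z^2)/S(i\eta z)-1\big)$ vanishes at $z=0$. Then
$G_1(z)=G_2(0,z)/z$ by Definition~\ref{def:corr}, and Eq.~\eqref{eq:G} holds
again.

\medskip\noindent\textbf{Step 2.}
Suppose that $n\geq1$ and $2g-2+n>0$. Eq.~\eqref{eq:G} gives
\begin{equation}\label{eq:Gg}
[\eta^{2g}]\,G_n=Z^{2g-3+n}\,[v^{2g}]\,
\frac{S(z_1v)\cdots S(z_nv)}{S(iv)} .
\end{equation}
In Proposition~\ref{prop:GJV}, the term in $v^{2k}$ of $1/S(v)$ contributes
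exactly the monomials in $\mu$ of degree $4g-3+n-2k$. The sign in
Definition~\ref{def:Hurwitz} multiplies these monomials by $(-1)^k$, that is,
it replaces $1/S(v)$ by $1/S(iv)$. Hence the right-hand side of
Eq.~\eqref{eq:Gg} is
$\sum\langle\langle\tau_{d_1}\dots\tau_{d_n}\rangle\rangle_g\,
z_1^{d_1}\cdots z_n^{d_n}$, as required.

\medskip\noindent\textbf{Step 3.}
In the remaining cases we must show that the quantum correlators vanish. For
$(g,n)=(0,1)$ and $(0,2)$, this follows by setting $\eta=0$ in
Eq.~\eqref{eq:G}. The series $G_1(z)$ is even in $z$, so
$\langle\tau_1\rangle_{0,g}=0$ for every $g$. By Definition~\ref{def:corr},
the correlators with $n=0$ vanish too.
\end{proof}

\begin{example}
For $n=1$, Eq.~\eqref{eq:G} reads
\[
G_1(z)=\eta^2\left(\frac{z^2}{24}+\frac{1}{24}\right)
+\eta^4\left(\frac{z^6}{1920}+\frac{z^4}{576}+\frac{7z^2}{5760}\right)
+\cdots,
\]
in agreement with the linear terms in the first row of
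\cite[Table~1]{Blo22}.
\end{example}

\end{document}
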